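\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,slashed}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gd}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A short proof of the stability and instability of plane waves\\ for semilinear wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Anderson and Zbarsky on plane wave solutions of semilinear wave systems with the null condition in $\R^{3+1}$. To prove nonlinear stability under $H^3$ perturbations, we commute with only one weighted vector field and obtain a second from the conformal multiplier. The argument closes with one bootstrap quantity and three product estimates. To prove linear instability, we replace geometric optics by exact solutions, which we truncate using finite speed of propagation.
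\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns plane wave solutions of the system
\begin{equation}\label{eq:system}
\Box\phi_i=m_i(d\phi,d\phi):=\sum_{j,\ell}m_{ij\ell}(d\phi_j,d\phi_\ell),\qquad 1\le i\le N,
\end{equation}
in $\R^{3+1}$. Each $m_{ij\ell}$ is a \emph{null form}, that is, a constant bilinear form $Q$ with $Q(\xi,\xi)=0$ for all null covectors $\xi$. We symmetrize so that $m_{ij\ell}(\xi,\zeta)=m_{i\ell j}(\zeta,\xi)$. Since $dt-dx$ is null, $f(t-x)$ is a solution for every smooth profile $f$, however large. We take $f$ supported in $[-1,1]$ and perturb the initial data inside the unit ball.

The stability of the zero solution is due to Klainerman \cite{Kl86} and Christodoulou \cite{Chr}. Plane waves were studied for the membrane equation by Abbrescia--Wong \cite{AW} and Liu--Zhou \cite{LZ}, and for wave maps by Abbrescia--Chen \cite{AC}. For \eqref{eq:system}, Anderson and Zbarsky \cite{AZ} proved the following.

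\begin{theorem}[Rough version]
If the linearization around $f(t-x)$ has no first order terms in $\partial_y$ and $\partial_z$, then the plane wave is globally nonlinearly stable. If it has such terms and they satisfy a generic spectral condition, then linear perturbations can grow like $e^{K\sqrt t}$.
\end{theorem}

We reprove both statements in full. A later paper of the same authors \cite{AZ2} treats null forms with bounded variable coefficients, using bilinear energy estimates, duality and the $r^p$ method. It requires many more derivatives of the data, so it does not contain the $H^3$ theorem considered here.

We first describe the stability proof. As in \cite{AZ}, a change of unknown $\gamma=A(t-x)\psi$ removes the linear terms from the equation for the perturbation $\psi$. The price is that each weighted vector field falling on $A$ costs a factor $\sqrt t$. The proof in \cite{AZ} commutes with two weighted fields and uses the multiplier $\partial_t$. It propagates seventeen bootstrap assumptions, needs Sobolev inequalities on null cones, and estimates some twenty types of spacetime integrals.

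We commute with one weighted field and use the estimate
\[
\|\Gamma^{\le1}\phi(T)\|_{L^2}\lesssim\text{data}+\|(t^2-r^2)\Box\phi\|_{L^2_{t,x}}.
\]
The weight on the right is exactly what a null form gains, since $(t^2-r^2)|Q(d\phi_1,d\phi_2)|\lesssim|\Gamma\phi_1||\Gamma\phi_2|$. After this pointwise bound, the bootstrap has no further need to separate good derivatives from bad ones. It consists of $L^2$ product estimates at a fixed time. Terms in which no weighted field falls on $A$ are handled by an $L^6$ Sobolev inequality. The other terms live on $O(t)$ boxes of unit size, and on each box we use that $H^2$ is an algebra. The same linear estimate also bounds $\|\psi\|_{L^2}$.

Several ingredients are borrowed. The transformation, the count of the interaction volume, and the idea of estimating the worst terms by a nongrowing energy through $H^1(S^2)\subset L^p(S^2)$ come from \cite{AZ}. The $\sqrt t$ loss was observed in \cite{AW}. The linear estimate combines Morawetz's multiplier \cite{Mor}, which Klainerman applied to the null condition \cite{Kl86}, with a ghost weight in the manner of Alinhac \cite{Al}. It is a form of the energy inequality after conformal inversion (compare \cite{Chr}), and we do not claim it as new. Related weighted estimates appear in \cite{LS,DR,DLY}, and weighted multipliers are used to handle variable coefficients in \cite{Yang,AZ2}. Our contribution is to show that this estimate removes the second commutation and the case analysis that comes with it.

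For instability, \cite{AZ} constructs a geometric optics expansion to high order along a nearly tangential null ray and estimates its remainder. We use the same ray. However, the linearized equation has exact progressing wave solutions with arbitrary profile, analogous to Volkov's solutions \cite{Vol} for a charge in an electromagnetic plane wave. Cutting off their data does not change their value at the end of the ray, so there is no remainder to estimate.

Sections~\ref{sec:notation} and~\ref{sec:main} give the notation and the statements. Sections~\ref{sec:transf} through~\ref{sec:nonlinear} prove stability. Section~\ref{sec:remaining} deduces the bootstrap estimates of \cite{AZ}, which are part of the theorem stated there but are not needed for stability. Section~\ref{sec:unstable} proves instability and is independent of Sections~\ref{sec:geometry} through~\ref{sec:remaining}.

\section{Notation and Coordinate Systems}\label{sec:notation}
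Let $(x_1,x_2,x_3)=(x,y,z)=r\omega$ with $\omega\in S^2$, and set
\[
u=t-r,\qquad v=t+r,\qquad u'=t-x,\qquad v'=t+x.
\]
Then $\partial_u=\frac12(\partial_t-\partial_r)$, $\partial_v=\frac12(\partial_t+\partial_r)$, and $\Box=\partial_t^2-\Delta=4\partial_{u'}\partial_{v'}-\partial_y^2-\partial_z^2$. The good derivatives are $\gd=(\partial_v,\slashed\nabla)$, where $\slashed\nabla_i=\partial_i-\omega_i\partial_r$.

We write $\partial$ for the four translations. We write $\Gamma$ for the eleven fields consisting of the translations, the rotations $\Omega$, the boosts $L_i=t\partial_i+x_i\partial_t$, and $S=t\partial_t+r\partial_r$. The symbols $\Gamma^k\phi$ and $\Gamma^{\le k}\phi$ denote the arrays of all strings of $k$, or at most $k$, of these fields applied to $\phi$, and similarly for $\partial$. The $L^p(\R^3)$ norm at a fixed time is $\|\cdot\|_p$. We fix $\delta\in(0,1/100)$. Implicit constants may depend on $\delta$, $f$ and $m$.

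We use the following standard identities \cite{Kl86,Hor}. The commutator $[\Gamma,\partial]$ is a constant combination of translations, and $[\Box,\Gamma]$ is $0$ or $2\Box$. For each null form $Q$ and each $\Gamma$ there is a null form $\tilde Q$ with
\begin{equation}\label{eq:leibniz}
\Gamma Q(d\phi_1,d\phi_2)=Q(d\Gamma\phi_1,d\phi_2)+Q(d\phi_1,d\Gamma\phi_2)+\tilde Q(d\phi_1,d\phi_2).
\end{equation}

Let $\mathcal K=\{t\ge2,\ r\le t-1\}$. In $\mathcal K$ we have $1\le u\le t\le v\le2t$. The identities $S=v\partial_v+u\partial_u$ and $L_i=\omega_i(v\partial_v-u\partial_u)+t\slashed\nabla_i$ therefore give
\begin{equation}\label{eq:frame}
|\Gamma\phi|\approx t|\gd\phi|+u|\partial\phi|\qquad\text{in }\mathcal K.
\end{equation}
Since $d\phi=(\partial_u\phi)\,du+O(|\gd\phi|)$ and $du$ is null, it follows that in $\mathcal K$
\begin{equation}\label{eq:null}
t\,|Q(d\phi_1,d\phi_2)|\lesssim|\Gamma\phi_1||\partial\phi_2|+|\partial\phi_1||\Gamma\phi_2|\lesssim u^{-1}|\Gamma\phi_1||\Gamma\phi_2|.
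\end{equation}

\section{Main Theorems}\label{sec:main}
The structural hypothesis for stability is the following.

\begin{condition}\label{cond:stable}
Whenever $f_j\not\equiv0$ or $f_\ell\not\equiv0$, we have $m_{ij\ell}(du',dy)=m_{ij\ell}(du',dz)=0$ for all $i$.
\end{condition}

\begin{theorem}[{\cite[Theorem 2]{AZ}}]\label{thm:stable}
Let $f:\R\to\R^N$ be smooth and supported in $[-1,1]$, and assume Condition~\ref{cond:stable}. There are $\eps_0,C>0$ with the following property. Suppose that $g,h$ are supported in the unit ball and $\eps:=\|g\|_{H^3}+\|h\|_{H^2}<\eps_0$. Then \eqref{eq:system} with data
\[
(\phi,\partial_t\phi)|_{t=0}=\big(f(-x)+g,\ f'(-x)+h\big)
\]
has a global solution $\phi=f(t-x)+\psi$, and for $t\ge0$
\[
\|\psi(t)\|_{H^3}\le C\eps,\qquad
|\psi|+|\partial\psi|\le\frac{C\eps}{(1+t+r)^{1-\delta}(1+|t-r|)^{1/2}}.
\]
In addition, the renormalized perturbation $\gamma$ of Section~\ref{sec:transf} satisfies the bootstrap estimates of \cite[Section 10.1]{AZ} for all time. They are listed in Proposition~\ref{prop:list}.
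\end{theorem}

Without Condition~\ref{cond:stable}, the linearized equation can be put in the form
\begin{equation}\label{eq:linear}
\Box\eta=B_y(t-x)\partial_y\eta+B_z(t-x)\partial_z\eta,
\end{equation}
where $B_y,B_z$ are smooth real $N\times N$ matrices supported in $[-1,1]$.

\begin{condition}\label{cond:unstable}
For some $u_0$, a real linear combination of $B_y(u_0)$ and $B_z(u_0)$ has an eigenvalue with nonzero real part.
\end{condition}

\begin{theorem}[{\cite[Theorem 3]{AZ}}]\label{thm:unstable}
Assume Condition~\ref{cond:unstable}. There is $K>0$ such that for every $s>0$ there is $c>0$ with the following property. For every $T>0$, equation \eqref{eq:linear} has a nonzero smooth solution, with data supported in the unit ball, such that
\[
\|\eta(T)\|_\infty\ge c\,e^{K\sqrt T}\big(\|\eta(0)\|_{H^s}+\|\partial_t\eta(0)\|_{H^s}\big).
\]
If $N=1$, $B_z=0$ and $B_y=f'$, then any $K<|f|_{1/2}/\sqrt2$ is allowed, where $|f|_{1/2}=\sup_{a<b}|f(b)-f(a)|/\sqrt{b-a}$.
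\end{theorem}

\section{Transformation}\label{sec:transf}
We begin with the change of unknown from \cite{AZ}. The perturbation $\psi=\phi-f(u')$ satisfies
\[
\Box\psi_i=2\sum_{j,\ell}f_j'(u')\,m_{ij\ell}(du',d\psi_\ell)+m_i(d\psi,d\psi).
\]
Expand $d\psi_\ell$ in the basis $du',dv',dy,dz$. The $du'$ component drops out, so
\[
\Box\psi=4B_0\,\partial_{v'}\psi+\tilde B_y\,\partial_y\psi+\tilde B_z\,\partial_z\psi+m(d\psi,d\psi).
\]
The matrices are smooth functions of $u'$ supported in $[-1,1]$. Condition~\ref{cond:stable} gives $\tilde B_y=\tilde B_z=0$.

Let $A(u')$ solve $A'=-AB_0$ with $A(1)=I$. Then $A$ is invertible, and it is constant on each side of $[-1,1]$. Set $\gamma=A\psi$. Since $\Box\gamma=A\Box\psi+4A'\partial_{v'}\psi$, the $\partial_{v'}$ terms cancel. The linear part that remains is \eqref{eq:linear}, with $B_y=A\tilde B_yA^{-1}$ and $B_z=A\tilde B_zA^{-1}$. Under Condition~\ref{cond:stable} we obtain
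\begin{equation}\label{eq:gamma}
\Box\gamma=F:=A\,m(d\psi,d\psi),\qquad\psi=A^{-1}\gamma.
\end{equation}

From here through Section~\ref{sec:remaining}, \emph{we translate time so that the data are given at $t=2$}. Then $\gamma$ is supported in $\mathcal K$, and $A'$ is supported in $1\le u'\le3$. The weights $1+t+r$ and $1+|t-r|$ of Theorem~\ref{thm:stable} become comparable to $t$ and $u$. The fields $\Gamma$ change only by multiples of translations.

\section{Geometry of the Interaction}\label{sec:geometry}
At time $t$, the perturbation meets the plane wave in the set
\[
S_t=\{r\le t-1,\ x\ge t-3\}.
\]
On the rest of $\mathcal K$, the matrix $A$ is constant. By a \emph{box} we mean a set $[t-3,t-1]\times[i,i+1]\times[j,j+1]$ with $i,j\in\mathbb Z$.

\begin{lemma}\label{lem:geometry}
The set $S_t$ is covered by $O(t)$ boxes. On $S_t$ we have $u\le3$ and
\[
|\partial^a\Gamma^jA|+|\partial^a\Gamma^jA^{-1}|\lesssim_{a,j}t^{j/2}.
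\]
\end{lemma}
\begin{proof}
On $S_t$ we have $u\le u'\le3$ and $y^2+z^2\le u'v'\le6t$, which gives the first two claims. Up to sign, $\Gamma u'$ is one of $0,1,u',y,z$, so it is $O(\sqrt t)$. Any longer string applied to $u'$ gives an affine function. This function is $O(t)$, and it is constant if a translation is applied last. The chain rule gives the last claim.
\end{proof}

\section{Linear Estimates}\label{sec:linear}
In this section and the next, $\phi$ is any smooth function on $\{t\ge2\}$ supported in $\mathcal K$. We use the ordinary energy inequality
\begin{equation}\label{eq:energy}
\|\partial\phi(T)\|_2\lesssim\|\partial\phi(2)\|_2+\int_2^T\|\Box\phi\|_2\,dt
\end{equation}
and the following conformal version.

\begin{lemma}\label{lem:conformal}
We have
\[
\|\Gamma^{\le1}\phi(T)\|_2^2\lesssim\|\partial\phi(2)\|_2^2+\int_2^T\|tu\,\Box\phi\|_2^2\,dt.
\]
\end{lemma}
\begin{proof}
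Let $\Phi=r\phi$, so that $r\Box\phi=4\Phi_{uv}-r^{-2}\Delta_\omega\Phi$. Multiply by $K_0\Phi:=v^2\Phi_v+u^2\Phi_u$ and integrate over $S^2$. Since $\partial_v(v^2/r^2)+\partial_u(u^2/r^2)=0$, we get
\[
\partial_uP+\partial_v\underline P=\int_{S^2}r\Box\phi\,K_0\Phi\,d\omega,
\]
where
\[
P=\int_{S^2}\Big(2v^2\Phi_v^2+\frac{u^2}2|\nabla_\omega\phi|^2\Big)d\omega,\qquad
\underline P=\int_{S^2}\Big(2u^2\Phi_u^2+\frac{v^2}2|\nabla_\omega\phi|^2\Big)d\omega.
\]
By Young's inequality, the right side is at most
\[
\int_{S^2}\Big(\frac{K_0\Phi}{uv}\Big)^2d\omega+\int_{S^2}(uvr\Box\phi)^2d\omega
\le\frac P{u^2}+\frac{\underline P}{v^2}+\int_{S^2}(uvr\Box\phi)^2d\omega.
\]
The weight $\rho=e^{1/u+1/v}$ lies between $1$ and $e^2$ in $\mathcal K$, and it absorbs the first two terms:
\[
\partial_u(\rho P)+\partial_v(\rho\underline P)\le\rho\int_{S^2}(uvr\Box\phi)^2d\omega.
\]
Now integrate in $r$ and $t$. There is no boundary term at $r=0$, because $P=\underline P$ there. Thus $\mathcal E=\int_0^\infty(P+\underline P)\,dr$ satisfies
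\[
\mathcal E(T)\lesssim\mathcal E(2)+\int_2^T\|tu\,\Box\phi\|_2^2\,dt.
\]

Hardy's inequality gives $\mathcal E(2)\lesssim\|\partial\phi(2)\|_2^2$. To bound $\mathcal E$ from below, use $t^2/r^2=-\partial_r(tu/r)$ to write
\[
\int_0^\infty\frac{t^2}{r^2}\Phi^2\,dr=2\int_0^\infty\frac tr\Phi\cdot u\Phi_r\,dr.
\]
By Cauchy--Schwarz and $\Phi_r=\Phi_v-\Phi_u$, this implies $\|t\phi/r\|_2^2\lesssim\mathcal E$. In particular $\|\phi\|_2^2\lesssim\mathcal E$. Finally, $r\phi_v=\Phi_v-\phi/2$ and $r\phi_u=\Phi_u+\phi/2$, so $\mathcal E$ controls $t\gd\phi$ and $u\partial\phi$ in $L^2$. By \eqref{eq:frame} it controls $\Gamma\phi$.
\end{proof}

\section{Klainerman--Sobolev Inequalities}\label{sec:sobolev}
The pointwise conclusion will come from Klainerman's inequality \cite{Kl85,Hor}, which in $\mathcal K$ reads
\begin{equation}\label{eq:KS}
t\,u^{1/2}|\phi|\lesssim\|\Gamma^{\le2}\phi\|_2.
\end{equation}
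The bootstrap uses only the following two inequalities, each with a single vector field.

\begin{lemma}\label{lem:sobolev}
For every box $D$,
\[
\|\phi\|_6\lesssim t^{-2/3}\|\Gamma^{\le1}\phi\|_2,\qquad
\|\phi\|_{L^2(D)}\lesssim t^{-1+\delta/2}\|\Gamma^{\le1}\phi\|_2.
\]
\end{lemma}
\begin{proof}
On the ball $r\le t/2$, we have $|\partial\phi|\lesssim t^{-1}|\Gamma\phi|$ by \eqref{eq:frame}. The rescaled Sobolev inequality gives $\|\phi\|_{L^6(r\le t/2)}\lesssim t^{-1}\|\Gamma^{\le1}\phi\|_2$. This suffices for both estimates in that region.

On the rest of the support, $r\approx t$. The Sobolev inequality on the cylinder $[t/2,\infty)\times S^2$, with measure $dr\,d\omega$, gives
\[
t^{-1/3}\|\phi\|_{L^6(r\ge t/2)}\lesssim\|(\phi,\partial_r\phi,\Omega\phi)\|_{L^2(r\ge t/2;\,dr\,d\omega)}\lesssim t^{-1}\|\Gamma^{\le1}\phi\|_2.
\]
This proves the first estimate. For the second, a sphere of radius $r\ge t/2$ meets $D$ in a set $D_r$ of solid angle $O(t^{-2})$. H\"older's inequality and $H^1(S^2)\subset L^{4/\delta}(S^2)$ give
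\[
\|\phi\|_{L^2(D_r;\,d\omega)}\lesssim t^{-1+\delta/2}\|\Omega^{\le1}\phi\|_{L^2(S^2)}.
\]
Square this and integrate against $r^2dr$.
\end{proof}

\section{Bootstrap Argument}\label{sec:bootstrap}
For a smooth solution of \eqref{eq:gamma} supported in $\mathcal K$, define
\[
E(t)=\|\partial\,\partial^{\le1}\Gamma^{\le1}\gamma\|_2,\qquad
W(t)=\|\partial^{\le1}\Gamma^{\le2}\gamma\|_2.
\]
Note that $E\lesssim W$. Both norms are energies of the same functions $\partial^{\le1}\Gamma^{\le1}\gamma$. The first is the ordinary energy, and the second is equivalent to the left side of Lemma~\ref{lem:conformal}. We need one nonlinear estimate, which is proved in the next section.

\begin{proposition}\label{prop:main}
We have
\[
\|tu\,\partial^{\le1}\Gamma^{\le1}F\|_2\lesssim t^{-2/3}W^2+t^{-1/2+\delta}E^2,\qquad
\|tu\,F\|_2\lesssim t^{-2/3}W^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stable}, except for its last assertion]
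The nonlinearity $F$ is quadratic in $(\gamma,\partial\gamma)$, with coefficients bounded together with all their derivatives. Since $H^2(\R^3)$ is an algebra, the standard local theory applies in $H^3\times H^2$. Solutions depend continuously on the data, and they persist, together with any higher regularity, as long as this norm stays bounded. By approximation we may therefore assume that the data are smooth. Using the equation to express time derivatives, we have $\|\partial^{\le3}\gamma(2)\|_2\lesssim\eps$, and hence $W(2)\lesssim\eps$.

The bootstrap quantity is
\[
X(T)=\sup_{2\le t\le T}\big(E(t)+t^{-\delta}W(t)\big).
\]
By Proposition~\ref{prop:main} and the commutation rules, for $t\le T$ we have
\begin{equation}\label{eq:source}
\|tu\,\Box\,\partial^{\le1}\Gamma^{\le1}\gamma\|_2\lesssim t^{-1/2+\delta}X(T)^2.
\end{equation}
Insert this into \eqref{eq:energy} and into Lemma~\ref{lem:conformal}. Since $u\ge1$, for $t\le T$ we get
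\[
E(t)\lesssim\eps+X(T)^2\int_2^t\tau^{-3/2+\delta}d\tau,\qquad
W(t)^2\lesssim\eps^2+X(T)^4\int_2^t\tau^{-1+2\delta}d\tau.
\]
Thus $X(T)\lesssim\eps+X(T)^2$. If $\eps_0$ is small, continuity gives $X(T)\lesssim\eps$ throughout the interval of existence. The solution is therefore global, and
\begin{equation}\label{eq:closed}
E(t)\lesssim\eps,\qquad W(t)\lesssim\eps\,t^\delta.
\end{equation}

By \eqref{eq:KS},
\begin{equation}\label{eq:pointwise}
|\partial^{\le1}\psi|\lesssim|\partial^{\le1}\gamma|\lesssim\eps\,t^{-1+\delta}u^{-1/2},
\end{equation}
which is the stated decay. The second estimate of Proposition~\ref{prop:main} gives $\|tuF\|_2\lesssim\eps^2t^{-2/3+2\delta}$, and this is square integrable in $t$. Lemma~\ref{lem:conformal} then gives $\|\gamma\|_2\lesssim\eps$. Hence $\|\psi\|_{H^3}\lesssim\|\gamma\|_{H^3}\lesssim\|\gamma\|_2+E\lesssim\eps$.
\end{proof}

\section{Control of Nonlinear Error Terms}\label{sec:nonlinear}
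We now prove Proposition~\ref{prop:main}. Every term will be bounded by one of the three expressions
\begin{align*}
M&=|\partial^{\le1}\Gamma^{\le2}\gamma|\,|\Gamma^{\le1}\gamma|+|\Gamma^{\le2}\gamma|\,|\partial^{\le1}\Gamma^{\le1}\gamma|,\\
R_j&=t^{j/2}\,\chi\sum_{a_1+a_2\le2}|\partial^{a_1}\Gamma^{\le2-j}\gamma|\,|\partial^{a_2}\gamma|,\qquad j=1,2,
\end{align*}
where $\chi$ is the indicator function of $S_t$.

\begin{lemma}\label{lem:pointwise}
We have $tu\,|\partial^{\le1}\Gamma^{\le1}F|\lesssim M+R_1+R_2$ and $tu\,|F|\lesssim M+t^{-1/2}R_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:leibniz}, the components of $\partial^l\Gamma^kF$ are sums of terms
\[
(\partial^{l_0}\Gamma^{k_0}A)\;Q\big(d\,\partial^{l_1}\Gamma^{k_1}\psi,\ d\,\partial^{l_2}\Gamma^{k_2}\psi\big),\qquad\textstyle\sum l_i\le l,\quad\sum k_i\le k,
\]
where $Q$ is a null form.

Outside $S_t$, the matrix $A$ is constant. For $l,k\le1$, the second bound in \eqref{eq:null} shows that $tu$ times such a term is $O(M)$. The first product in $M$ covers the case where the derivatives all fall on one factor. The second covers the case where they are shared.

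On $S_t$ we have $u\le3$, and we use the first bound in \eqref{eq:null}. It adds one $\Gamma$ to one factor and one $\partial$ to the other. Substitute $\psi=A^{-1}\gamma$, and let $j$ count the fields $\Gamma$ that fall on $A$ or $A^{-1}$. Lemma~\ref{lem:geometry} gives
\begin{equation}\label{eq:expansion}
t\,|\partial^l\Gamma^kF|\lesssim\sum t^{j/2}\,|\partial^{a_1}\Gamma^{b_1}\gamma|\,|\partial^{a_2}\Gamma^{b_2}\gamma|,
\end{equation}
where the sum is over
\[
a_1+a_2\le l+1,\qquad j+b_1+b_2\le k+1,\qquad a_1\le l,\qquad b_2\le k.
\]
The same bound holds outside $S_t$ with only the terms $j=0$.

Let $l,k\le1$. If $j\ge1$, then $b_1$ or $b_2$ vanishes, so the term is $O(R_j)$. If $j=0$, the total order is at most four. A factor of order three has the form $\partial\Gamma^2\gamma$, and the other factor then has order at most one. Otherwise both factors have order at most two, and $b_2\le1$. In either case the term is $O(M)$.

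When $l=k=0$, the terms with $j\ge1$ are bounded by $t^{1/2}\chi|\gamma||\partial^{\le1}\gamma|\lesssim t^{-1/2}R_2$.
\end{proof}

\begin{lemma}\label{lem:products}
We have $\|M\|_2\lesssim t^{-2/3}W^2$ and $\|R_1\|_2+\|R_2\|_2\lesssim t^{-1/2+\delta}E^2$.
\end{lemma}
\begin{proof}
The embedding $W^{1,6}\subset L^\infty$ and Lemma~\ref{lem:sobolev} give
\begin{equation}\label{eq:L6}
\|\Gamma^{\le1}\gamma\|_\infty\lesssim\|\partial^{\le1}\Gamma^{\le1}\gamma\|_6\lesssim t^{-2/3}W.
\end{equation}
Also $\|\Gamma^{\le2}\gamma\|_3\lesssim W$, since $H^1\subset L^3$. H\"older's inequality now gives the bound for $M$.

Let $D$ be a box. The embeddings $H^2(D)\subset L^\infty(D)$ and $H^1(D)\subset L^4(D)$ give
\[
\|R_j\|_{L^2(D)}\lesssim t^{j/2}\,\|\partial^{\le2}\Gamma^{\le2-j}\gamma\|_{L^2(D)}\,\|\partial^{\le2}\gamma\|_{L^2(D)}.
\]
Functions supported in $\mathcal K$ vanish on the face $x=t-1$ of $D$. By Poincar\'e's inequality, we may replace $\partial^{\le2}$ by $\partial\,\partial^{\le1}$ in both norms. The definition of $E$ and Lemma~\ref{lem:sobolev} then give
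\[
\sum_D\|\partial^{\le2}\Gamma^{\le1}\gamma\|_{L^2(D)}^2\lesssim E^2,\qquad
\sup_D\|\partial^{\le2}\gamma\|_{L^2(D)}\lesssim t^{-1+\delta/2}E.
\]
Summing squares over the $O(t)$ boxes that cover $S_t$, we obtain
\[
\|R_1\|_2\lesssim t^{1/2}\cdot E\cdot t^{-1+\delta/2}E,\qquad
\|R_2\|_2\lesssim t\cdot t^{1/2}\cdot\big(t^{-1+\delta/2}E\big)^2.\qedhere
\]
\end{proof}

Proposition~\ref{prop:main} follows from these two lemmas and $E\lesssim W$. This completes the proof of global existence, of the $H^3$ bound, and of the pointwise decay.

\section{The Remaining Estimates}\label{sec:remaining}
We now prove the last assertion of Theorem~\ref{thm:stable}. Let $\mathcal C_u$ be an outgoing cone, with measure $r^2dt\,d\omega$, and set
\[
\mathcal F_T[\phi]=\sup_u\|\gd\phi\|_{L^2(\mathcal C_u\cap\{2\le t\le T\})},\qquad w=u^{-(1+\delta)/2}.
\]
The energy identity on truncated cones allows us to add $\mathcal F_T[\phi]$ to the left side of \eqref{eq:energy}. Integrating in $u$ gives
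\begin{equation}\label{eq:ghost}
\|w\,\gd\phi\|_{L^2([2,T]\times\R^3)}\lesssim\mathcal F_T[\phi].
\end{equation}
The next proposition contains the seventeen bootstrap assumptions of \cite{AZ}, with $C\eps$ in place of $\eps^{3/4}$. Norms in $t$ are taken over $[2,\infty)$, and $L^q_r$ refers to the measure $dr$.

\begin{proposition}\label{prop:list}
Let $2\le p<\infty$. If $\eps_0$ is small enough, each of the following quantities is $O(\eps)$, uniformly in $T\ge2$ and in $\mathcal K$.
\begin{enumerate}
\item[(a)] $E(T)$, \ $\mathcal F_T[\partial^{\le1}\Gamma^{\le1}\gamma]$, \ $T^{-\delta}W(T)$, \ $T^{-\delta}\mathcal F_T[\Gamma^{\le2}\gamma]$.
\item[(b)] $t^{1-\delta}u^{1/2}|\partial^{\le1}\gamma|$, \ $t^{3/2-\delta}|\gd\gamma|$.
\item[(c)] $\|w\,\gd\,\partial^{\le1}\Gamma^{\le1}\gamma\|_{L^2_tL^2_x}$, \ $\|t^{-2\delta}w\,\gd\,\Gamma^{\le2}\gamma\|_{L^2_tL^2_x}$.
\item[(d)] $\|t^{1/2-3\delta/4}u^{1/4}\partial\Gamma\gamma\|_{L^\infty_tL^4_x}$, \ $\|t^{1/2-3\delta/2}\,\gd\,\Gamma\gamma\|_{L^2_tL^4_x}$.
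\item[(e)] $\|wr\,\gd\gamma\|_{L^2_tL^2_rL^p_\omega}$, \ $\|t^{-2\delta}wr\,\gd\,\Gamma\gamma\|_{L^2_tL^2_rL^p_\omega}$, \ $\|t^{-\delta}r\,\partial\Gamma\gamma\|_{L^\infty_tL^2_rL^p_\omega}$.
\item[(f)] $\|\chi r\,\partial^{\le1}\gamma\|_{L^\infty_tL^\infty_rL^p_\omega}$, \ $\|t^{-\delta}\chi r\,\Gamma\gamma\|_{L^\infty_tL^\infty_rL^p_\omega}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first three bounds in (a) follow from \eqref{eq:source} and \eqref{eq:closed}. For the fourth, use \eqref{eq:expansion} with $l=0$ and $k\le2$. Apart from the term with $b_1=3$, the terms with $j\le1$ are $O(t^{1/2}M)$. Those with $j=2,3$ are $O(t^{1/2}R_{j-1})$. Hence
\[
|\Gamma^{\le2}F|\lesssim t^{-1}|\Gamma^3\gamma|\,|\partial^{\le1}\gamma|+t^{-1/2}(M+R_1+R_2).
\]
We have $|\Gamma^3\gamma|\lesssim t|\gd\,\Gamma^2\gamma|+u|\partial\Gamma^2\gamma|$ by \eqref{eq:frame}. So \eqref{eq:closed}, \eqref{eq:pointwise} and Lemma~\ref{lem:products} give
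\[
\|\Gamma^{\le2}F\|_2\lesssim\eps\,t^{-1+2\delta}\|w\,\gd\,\Gamma^2\gamma\|_2+\eps^2t^{-1+\delta}.
\]
By the energy inequality, Cauchy--Schwarz in $t$, and \eqref{eq:ghost},
\[
\mathcal F_T[\Gamma^{\le2}\gamma]\lesssim\eps+\eps\,\mathcal F_T[\Gamma^{\le2}\gamma]+\eps^2T^\delta.
\]
Absorbing the middle term proves (a).

Part (b) follows from \eqref{eq:pointwise} and from $|\gd\gamma|\lesssim t^{-1}|\Gamma\gamma|\lesssim t^{-5/3}W$, where we used \eqref{eq:L6}. Part (c) follows from (a) and \eqref{eq:ghost}, with a sum over dyadic time intervals for the second norm.

For (d), H\"older's inequality, \eqref{eq:frame}, \eqref{eq:L6} and $H^1\subset L^4$ give
\[
\|u^{1/4}\partial\Gamma\gamma\|_4\le\|u\,\partial\Gamma\gamma\|_2^{1/4}\|\partial\Gamma\gamma\|_6^{3/4}\lesssim t^{-1/2}W,\qquad
\|\gd\,\Gamma\gamma\|_4\lesssim t^{-1}\|\Gamma^2\gamma\|_4\lesssim t^{-1}W.
\]
Now apply \eqref{eq:closed} with $\delta/2$ in place of $\delta$.

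Part (e) follows from (a), (c) and $H^1(S^2)\subset L^p(S^2)$, since $|\Omega\,\gd\phi|\lesssim|\gd\,\Omega^{\le1}\phi|$. Finally, on $S_t$ we have $r\ge t-3$. Integrating inward from $r=t-1$ and using the same embedding gives
\[
\|\chi r\phi\|_{L^\infty_rL^p_\omega}\lesssim\|r\,\partial_r\phi\|_{L^2_rL^p_\omega}\lesssim\|\partial\,\Omega^{\le1}\phi\|_2.
\]
Taking $\phi=\partial^{\le1}\gamma$ and $\phi=\Gamma\gamma$ proves (f).
\end{proof}

\section{Instability}\label{sec:unstable}
We return to the original time coordinate and prove Theorem~\ref{thm:unstable}. After a rotation of the $(y,z)$ plane, we may assume that $B:=B_y$ has an eigenvalue with positive real part at some $a\in(-1,1)$. The growth comes from the ordinary differential equation
\begin{equation}\label{eq:ode}
V'(u')=\tfrac\theta2B(u')V(u').
\end{equation}
The proof of the next lemma is the usual indefinite Lyapunov function argument (compare \cite{OS}).

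\begin{lemma}\label{lem:ode}
There are $b\in(a,1)$ and $\Lambda>0$ such that, for every $\theta>0$, equation \eqref{eq:ode} has a real solution with $|V(a)|\lesssim1$ and $|V(b)|\gtrsim e^{\theta\Lambda/2}$. The constants do not depend on $\theta$.
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the eigenvalues of $B(a)$. Choose $\kappa$ with $0<\kappa<\max_i\operatorname{Re}\lambda_i$ and $\kappa\ne\operatorname{Re}\lambda_i$ for all $i$. In a suitable complex basis, $B(a)$ is triangular with off-diagonal entries as small as we like. In this basis let $J$ be diagonal, with entries $\operatorname{sgn}(\operatorname{Re}\lambda_i-\kappa)$. Then the form $\operatorname{Re}\langle J(B-\kappa)\xi,\xi\rangle$ is positive definite at $a$, and hence on some interval $[a,b]$.

On this interval, $q=\langle JV,V\rangle$ satisfies $q'\ge\theta\kappa q$. Take $V(a)$ to be a basis vector with $q(a)=1$. Then $|V(b)|^2\ge q(b)\ge e^{\theta\kappa(b-a)}$. Set $\Lambda=\kappa(b-a)$ and take the real or imaginary part of $V$.
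\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
We may assume that $s$ is an integer. Let $Y=(x+a,y,z)$ and
\[
\varphi=(v'+a)+2\theta y+\theta^2(u'-a)=(1+\theta^2)(t-\nu\cdot Y),\qquad
\nu=\frac{(\theta^2-1,-2\theta,0)}{1+\theta^2}\in S^2.
\]
For any smooth function $H$,
\[
\Box\big(H(\varphi)V(u')\big)=4H'(\varphi)V',\qquad
(B_y\partial_y+B_z\partial_z)\big(H(\varphi)V(u')\big)=2\theta H'(\varphi)BV.
\]
So $H(\varphi)V(u')$ solves \eqref{eq:linear} exactly when $V$ solves \eqref{eq:ode}.

Let $T\ge T_0$, with $T_0$ large, and set $\theta^2=2T/(b-a)-1$. The null ray $Y=t\nu$ then has $u'=a$ at time $0$ and $u'=b$ at time $T$. Fix $\beta\in C_c^\infty((-1,1))$ with $\beta(0)=1$, take $V$ from Lemma~\ref{lem:ode}, and consider the exact solution
\[
\eta_0=\beta\big(T^2(t-\nu\cdot Y)\big)V(u').
\]
Fix $\zeta\in C_c^\infty(\{|Y|<3\})$ equal to $1$ for $|Y|\le2$. Let $\eta$ solve \eqref{eq:linear} with the data of $\eta_0$ multiplied by $\zeta(\sqrt T\,Y)$. These data are supported in the unit ball if $T_0$ is large.

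The value of a solution at $t=T$, $Y=T\nu$ depends only on its data in the ball $|Y-T\nu|\le T$, that is, where $|Y|^2\le2T\,\nu\cdot Y$. The data of $\eta_0$ are supported where $|\nu\cdot Y|\le T^{-2}$. At points satisfying both conditions we have $|Y|^2\le2/T$, so the cutoff equals $1$. Thus $\eta=\eta_0=V(b)$ at the end of the ray, and
\[
\|\eta(T)\|_\infty\gtrsim e^{\theta\Lambda/2}\gtrsim\exp\bigg(\frac{\Lambda\sqrt T}{\sqrt{2(b-a)}}\bigg).
\]
On the support of the cutoff, $\theta|u'-a|\lesssim1$. Gronwall's inequality and \eqref{eq:ode} give $|V^{(k)}|\lesssim_kT^{k/2}$ there. Hence
\[
\|\eta(0)\|_{H^s}+\|\partial_t\eta(0)\|_{H^s}\lesssim_sT^{2s+2}.
\]
This proves the theorem for $T\ge T_0$, with any $K<\Lambda/\sqrt{2(b-a)}$.

For $T\le T_0$, start instead from the exact solution $\beta(T_0^2(t-x))e$, where $e\in\R^N$ is a unit vector. Multiply its data by $\zeta(\sqrt{T_0}\,(x,y,z))$. The same argument, with $\nu=(1,0,0)$, shows that this one solution has $\eta(T,T,0,0)=e$ for all $T\le T_0$. It remains only to decrease $c$.

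Finally, suppose that $N=1$, $B_z=0$ and $B_y=f'$. Then $V=\exp(\frac\theta2(f(u')-f(a)))$ solves \eqref{eq:ode}. After reflecting $y$ if necessary, we may therefore take any $-1<a<b<1$ with $f(a)\ne f(b)$, and $\Lambda=|f(b)-f(a)|$. Optimizing over $a$ and $b$ gives every $K<|f|_{1/2}/\sqrt2$.
\end{proof}

\end{document}
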